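# The exact logarithmic exponents for linear embeddings of homogeneous sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact subset of an infinite-dimensional Banach space $B$, and suppose that $X-X$ has Assouad dimension less than $d<N$. We determine the best $\gamma$ for which every such $X$ admits a bounded linear embedding into $\mathbb R^N$ whose inverse is Lipschitz up to a factor $|\log|^\gamma$. It is $\max(\alpha N,1)/(N-d)$, where $\alpha=1-1/q_B$ and $q_B$ is the cotype index of $B$. If the embeddings are required to be prevalent, the best exponent is $(\alpha N+1)/(N-d)$. The first value is strictly smaller than Robinson's bound for every $B$, $N$ and $d$. The main tool is a new vector-valued plank theorem.

## 1. Introduction

Throughout, $B$ is an infinite-dimensional real Banach space and $|\cdot|$ is the maximum norm on $\mathbb R^N$. We write $\mathcal L$ for the space of bounded linear maps $B\to\mathbb R^N$ with the operator norm.

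The Assouad dimension $d_A(Z)$ of a metric space $Z$ is the infimum of those $s$ for which there is an $M$ such that every ball of radius $R$ can be covered by $M(R/r)^s$ balls of radius $r$, for all $0<r<R$.

For a compact set $X\subset B$ and $\gamma\ge0$, put
$$
\rho_\gamma(L,z)=\frac{|Lz|}{\|z\|}\bigl(1+|\log\|z\||\bigr)^\gamma,\qquad
\mathrm{Emb}_\gamma(X)=\Bigl\{L\in\mathcal L:\inf_{0\ne z\in X-X}\rho_\gamma(L,z)>0\Bigr\}.
$$
This is the set of linear $\gamma$-almost bi-Lipschitz embeddings of $X$. It is an $F_\sigma$ set.

A Borel set $S\subset\mathcal L$ is *prevalent* if there is a compactly supported probability measure $\mu$ on $\mathcal L$ with $\mu\{L:f+L\in S\}=1$ for every $f\in\mathcal L$. It is *shy* if its complement is prevalent.

### Previous results

Suppose that $d_A(X-X)<d<N$. Olson and Robinson [OR] for Hilbert spaces, and Robinson [R1] for Banach spaces, proved that almost bi-Lipschitz maps are prevalent. The best exponents I know of are those of Robinson [R2]:
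$$
\gamma>\frac{N+1}{N-d}\quad\text{(Banach spaces)},\qquad
\gamma>\frac{N/2+1}{N-d}\quad\text{(Hilbert spaces)}.\tag{1}
$$
Examples of Pinto de Moura and Robinson [PR] show that the limits $1$ and $1/2$ of these bounds as $N\to\infty$ cannot be lowered in general. They do not determine the exponent for given $N$ and $d$.

Margaris [M] later weakened the covering hypothesis, and recovers Robinson's range $\gamma>1$ in the homogeneous case. Fukano [F] recently constructed *nonlinear* embeddings of all almost homogeneous metric spaces, for every $\gamma>1$. Neither result lowers (1).

### New results

Let $q_B\in[2,\infty]$ be the infimum of those $q$ for which $B$ has Rademacher cotype $q$. By convention every space has cotype $\infty$. Put
$$
\alpha=1-\frac1{q_B}\in\bigl[\tfrac12,1\bigr].
$$
For example, $q_B=2$ for Hilbert space, $q_B=\max(2,p)$ for $L^p$, and $q_B=\infty$ for $c_0$ and $C[0,1]$.

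**Theorem 1.** *Let $N\ge1$, $0<d<N$ and $\gamma\ge0$. Set*
$$
\gamma_{\rm ex}=\frac{\max(\alpha N,1)}{N-d},\qquad \gamma_{\rm pr}=\frac{\alpha N+1}{N-d}.
$$
*Let $\mathcal X_d$ be the family of compact sets $X\subset B$ with $d_A(X-X)<d$.*

* **(a)** *If $\gamma\ge\gamma_{\rm ex}$, then $\mathrm{Emb}_\gamma(X)$ is norm dense in $\mathcal L$ for every $X\in\mathcal X_d$.*
* **(b)** *If $\gamma<\gamma_{\rm ex}$, then $\mathrm{Emb}_\gamma(X)$ is empty for some $X\in\mathcal X_d$.*
* **(c)** *If $\gamma\ge\gamma_{\rm pr}$, then $\mathrm{Emb}_\gamma(X)$ is prevalent for every $X\in\mathcal X_d$.*
* **(d)** *If $\gamma<\gamma_{\rm pr}$, then $\mathrm{Emb}_\gamma(X)$ is shy for some $X\in\mathcal X_d$.*

In [R2] the embedding inequality is required only for small $\|z\|$. In (b) and (d) it fails at arbitrarily small scales, so Theorem 1 holds under that convention too.

Part (a) lowers (1) in every space and every dimension, and (b) shows that no further improvement is possible. In Hilbert space the exact exponent is $N/(2(N-d))$ for $N\ge2$.

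Part (c) is Robinson's theorem when $B$ is a Hilbert space or $q_B=\infty$. For spaces of finite cotype it improves his Banach space bound; for instance, $L^1$ has the same exponents as Hilbert space. Part (d) shows that (a) cannot be obtained by a prevalence argument: between the two thresholds, the embeddings can be dense and yet shy.

The exponent $\gamma=1$ is the one relevant to Osgood's uniqueness criterion, which motivated [R2]. By Theorem 1, it is attainable for all $X\in\mathcal X_d$ **if and only if** $N\ge\max(2,q_Bd)$. The bounds (1) require $N>2d+2$ in Hilbert space, and the Banach space bound never reaches $\gamma=1$.

Part (a) rests on the following statement.

**Theorem 2.** *Let $s>\max(\alpha,1/N)$ and $A\ge1$. For $j\ge1$, let $K_j\subset B$ be a finite set with $\#K_j\le m_j$, where $1\le m_j\le Aj^A$. Suppose there are $\psi_j\in B^*$ with $\|\psi_j\|\le1$ and $\psi_j\ge1$ on $K_j$. Then there is $c>0$ such that, for any points $y_{j,z}\in\mathbb R^N$, some $L\in\mathcal L$ with $\|L\|\le1$ satisfies*
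$$
|Lz-y_{j,z}|\ge c\,j^{-s}m_j^{-1/N}\qquad(j\ge1,\ z\in K_j).
$$

A random choice of $L$ followed by a union bound loses a further factor of about $j^{-1/N}$. This is the source of the "$+1$" in (1). We instead minimise a potential.

Theorem 2 is a relative of Ball's plank theorems [B1, B2], and extremal arguments are traditional in that subject. The layer decomposition and the Borel–Cantelli argument in Section 5 follow [OR, R2].

Below, $C$ denotes a constant that may change from line to line, and $q'$ is the exponent conjugate to $q$.

## 2. Standard tools

**(T1) The Maurey–Pisier theorem** ([MP]; [MS, Ch. 13]). For every $n$ there are $x_1,\dots,x_n\in B$ with
$$
\|a\|_{q_B}\le\Bigl\|\sum_i a_ix_i\Bigr\|\le2\|a\|_{q_B}\qquad(a\in\mathbb R^n).
$$
They may be chosen in any closed subspace of finite codimension, since such a subspace has the same cotype index.

**(T2) Pisier's $K$-convexity estimate** ([MS, Chs. 9 and 14]). Suppose $B$ has cotype $q$, and let $E\subset B$ be a subspace with $\dim E\le n$, where $n\ge3$. For $\phi_i\in E^*$ and independent uniform signs $\sigma_i$,
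$$
\mathbb E\Bigl\|\sum_i\sigma_i\phi_i\Bigr\|_{E^*}\le C(B,q)\,\log n\,\Bigl(\sum_i\|\phi_i\|^{q'}\Bigr)^{1/q'}.
$$
This combines $T_{q'}(E^*)\le K(E)C_q(E)$ with $K(E)\le C\log n$. For $q=\infty$ it follows from the triangle inequality.

**(T3) Continuous extension** (a form of the Bartle–Graves theorem). For each finite-dimensional $E\subset B$ there is a continuous map $\mathrm{Ext}_E:\mathcal L(E,\mathbb R^N)\to\mathcal L$, in general nonlinear, such that
$$
(\mathrm{Ext}_ET)|_E=T,\qquad \|\mathrm{Ext}_ET\|\le2\|T\|.
$$
To see this, let $\pi$ be a bounded projection onto $E$. Near a point $T_0$ of the unit sphere use $T\mapsto\widetilde T_0+(T-T_0)\pi$, where $\widetilde T_0$ is a coordinatewise Hahn–Banach extension. Glue these maps by a partition of unity on the sphere and extend by positive homogeneity.

**(T4) The entropy bound of Alon, Ben-David, Cesa-Bianchi and Haussler** ([ABCH, §3]). Let $\mathcal W\subset[-1,1]^J$. A set $I$ of coordinates is *$\delta$-shattered* if there are numbers $a_i$ such that, for every $\sigma\in\{\pm1\}^I$, some $w\in\mathcal W$ satisfies $\sigma_i(w_i-a_i)\ge\delta$ for all $i\in I$.

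Let $0<\delta<1$ and $D\ge1$. If every $\delta/4$-shattered set has at most $D$ elements, then $\mathcal W$ has a $\delta$-net in the supremum norm with at most $\exp(CD\log^2(2J/\delta))$ points. Here $C$ is absolute.

## 3. A smooth majorant of the dual norm

Call $r$ *allowed* if $r=1$ or $1<r<1/\alpha$. The next proof combines chaining with exponential weights, a device familiar from online prediction (cf. [CL]).

**Lemma 3.** *Let $r$ be allowed and $n\ge3$. Let $E\subset B$ be a subspace with $\dim E\le n$, and let $\psi_1,\dots,\psi_J$ lie in the unit ball of $B^*$, where $J\le n$. There is a continuous function $\Phi:\mathbb R^J\to[0,\infty)$ such that $\Phi(0)\le1$ and*
$$
\Phi(t)\ge\Bigl\|\sum_jt_j\psi_j|_E\Bigr\|,\qquad
\frac{\Phi(t+he_j)+\Phi(t-he_j)}2\le\Phi(t)+C(\log n)^C|h|^r
$$
*for all $t$, $j$ and $h\in\mathbb R$. The constant $C$ depends only on $B$ and $r$.*

*Proof.* For $r=1$ take $\Phi(t)=\|t\|_1$. Otherwise $1<r<2$, and we can fix $q$ with $q_B<q<r'$. Let
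$$
\mathcal W=\{(\psi_j(x))_{j\le J}:x\in E,\ \|x\|\le1\}.
$$
Suppose $I$ is $\delta$-shattered. Sum the defining inequalities over $i\in I$, average over $\sigma$, and apply (T2). This gives
$$
\delta\,\#I\le\mathbb E\Bigl\|\sum_{i\in I}\sigma_i\psi_i|_E\Bigr\|\le C\log n\,(\#I)^{1/q'},
$$
so $\#I\le(C\delta^{-1}\log n)^q$. By (T4), for each $l\ge1$ the set $\mathcal W$ has a $2^{-l}$-net $\mathcal W_l$ with
$$
\log\#\mathcal W_l\le C(\log n)^{q+2}\,l^2\,2^{lq}.
$$
Put $\mathcal W_0=\{0\}$ and
$$
\mathcal V_l=\{w-w':w\in\mathcal W_l,\ w'\in\mathcal W_{l-1},\ \|w-w'\|_\infty\le3\cdot2^{-l}\}.
$$
Every $w\in\mathcal W$ is a sum $\sum_{l\ge1}v_l$ with $v_l\in\mathcal V_l$. Moreover $\log\#\mathcal V_l\le\Lambda l^22^{lq}$, where $\Lambda=C(\log n)^{q+2}$. Define
$$
\beta_l=2\Lambda l^42^{lq},\qquad
\varphi_l(t)=\frac1{\beta_l}\log\sum_{v\in\mathcal V_l}e^{\beta_l\langle t,v\rangle},\qquad
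\Phi=\sum_{l\ge1}\varphi_l .
$$
We have $|\varphi_l(t)|\le3\cdot2^{-l}\|t\|_1+1/(2l^2)$. Hence the series converges locally uniformly and $\Phi(0)\le1$. Since $\varphi_l(t)\ge\max_{v\in\mathcal V_l}\langle t,v\rangle$, we get $\Phi(t)\ge\sup_{w\in\mathcal W}\langle t,w\rangle$, which is the first inequality.

Differentiation gives $|\partial_j\varphi_l|\le3\cdot2^{-l}$ and $0\le\partial_j^2\varphi_l\le\beta_l(3\cdot2^{-l})^2$. With $u=3\cdot2^{-l}|h|$, it follows that
$$
\frac{\varphi_l(t+he_j)+\varphi_l(t-he_j)}2-\varphi_l(t)\le\min(u,\beta_lu^2)\le\beta_l^{r-1}u^r .
$$
Because $q(r-1)<r$, these bounds sum to at most $C\Lambda^{r-1}|h|^r$. ∎

## 4. Proof of Theorem 2

By rescaling, it suffices to find $L$ with $\|L\|\le C$ in place of $\|L\|\le1$, where $c$ and $C$ do not depend on the points $y_{j,z}$.

Choose $p$ and $\tau$ with
$$
1/s<p<\min(N,1/\alpha),\qquad 1<\tau<sp,
$$
and choose an allowed $r>p$. Put $\varepsilon_j=c\,j^{-s}m_j^{-1/N}$. The number $c>0$ will be fixed in Step 3. No other constant depends on it.

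### Step 1. A superharmonic kernel

Note that $0<p<2$. Let $\xi$ be the symmetric $p$-stable random vector in $\mathbb R^N$ with characteristic function $\exp(-\|\cdot\|_2^p)$. Its density $h$ is bounded, continuous and strictly positive, and $\mathbb P(|\xi|>u)\le Cu^{-p}$. As $r>p$, integrating this tail bound gives
$$
\mathbb E\min(1,|a\xi|^r)\le C|a|^p\qquad(a\in\mathbb R).\tag{2}
$$

Let $h_u(y)=u^{-N/p}h(u^{-1/p}y)$, so that $h_u*h_v=h_{u+v}$. Since $p<N$, we can define a smoothed Riesz kernel by
$$
g(y)=c_0\int_1^\infty h_u(y)\,du,\qquad c_0^{-1}=\|h\|_\infty\int_1^\infty u^{-N/p}\,du .
$$
Then $g$ is continuous, $0\le g\le1$, and
$$
\mathbb E\,g(y+a\xi)=c_0\int_{1+|a|^p}^\infty h_u(y)\,du .
$$
Consequently there is $c_1\in(0,1]$ such that
$$
\mathbb E\,g(y+a\xi)\le g(y)\qquad\text{for all }y,a,\tag{3}
$$
$$
\mathbb E\,g(y+a\xi)\le|a|^{p-N}\qquad\text{for all }y\text{ and }a\neq0,\tag{4}
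$$
$$
\mathbb E\,g(y+a\xi)\le g(y)-c_1\qquad\text{if }|y|\le1\le|a|.\tag{5}
$$
For $L\in\mathcal L$ put
$$
U_j(L)=m_j^{-p/N}\sum_{z\in K_j}g\Bigl(\frac{Lz-y_{j,z}}{\varepsilon_j}\Bigr),\qquad G_j(L)=\min(U_j(L),2).
$$

### Step 2. The potential

For $k\ge1$ let $I_k=\{j:2^{k-1}\le j<2^k\}$. Put $\eta_j=c_1j^{-\tau}m_j^{-p/N}$. For $j\in I_k$ we have $\eta_j\ge c_1A^{-1}2^{-k(\tau+A)}$. So there is an integer $H\ge1$ such that
$$
2\sum_{i>2^{Hk}}i^{-\tau}\le\eta_j/4\qquad(k\ge1,\ j\in I_k).\tag{6}
$$
Let $E_k$ be the span of the sets $K_i$ with $i\le2^{Hk}$. Then $\dim E_k\le2^{Ck}$. Let $\Phi_k$ be given by Lemma 3 for $E_k$ and $(\psi_j)_{j\in I_k}$.

For a finitely supported sequence $t=(t_j)_{j\ge1}$ in $\mathbb R^N$, let $t^{k,\nu}\in\mathbb R^{I_k}$ consist of the $\nu$-th coordinates of the vectors $t_j$, $j\in I_k$. Define
$$
L_t=\sum_k\mathrm{Ext}_{E_k}\Bigl(x\mapsto\sum_{j\in I_k}\psi_j(x)t_j\Bigr),\qquad
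\Psi(t)=\sum_k\sum_{\nu=1}^Nk^{-2}\,\Phi_k(k^2t^{k,\nu}).
$$
Then $\|L_t\|\le2\Psi(t)<\infty$ and $\Psi(0)\le2N$.

For $j\in I_k$ and $v\in\mathbb R^N$, write $t+v^{(j)}$ for the sequence obtained by adding $v$ to $t_j$. This changes only the $k$-th summand of $L_t$ and of $\Psi(t)$. Therefore
$$
L_{t+v^{(j)}}x=L_tx+\psi_j(x)v\qquad(x\in E_k),\tag{7}
$$
$$
\tfrac12\bigl[\Psi(t+v^{(j)})+\Psi(t-v^{(j)})\bigr]\le\Psi(t)+Ck^C|v|^r.\tag{8}
$$
Set $R=2N+2+2\sum_ii^{-\tau}$ and
$$
F(t)=\min(\Psi(t),R)+\sum_{i\ge1}i^{-\tau}G_i(L_t).
$$
Then $F\ge0$ and $F(0)\le R-2$.

### Step 3. A violated constraint lets us lower the potential

**Claim.** *If $c$ is small enough, then for all $t$ and $j$ the following holds. If $|L_tz-y_{j,z}|\le\varepsilon_j$ for some $z\in K_j$, then $\inf F\le F(t)-\eta_j/2$.*

Let $j\in I_k$. Put $\theta=m_j^{1/N}$ if $U_j(L_t)\ge2$, and $\theta=1$ otherwise. Consider the random sequence $t'=t+(\theta\varepsilon_j\xi)^{(j)}$. We compare $\mathbb EF(t')$ with $F(t)$ term by term.

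*Terms with $i\le2^{Hk}$.* Here $K_i\subset E_k$. By (7), (3) and Jensen's inequality,
$$
\mathbb E\,G_i(L_{t'})\le\min(\mathbb E\,U_i(L_{t'}),2)\le G_i(L_t).
$$

*The term $i=j$.* Recall that $\psi_j\ge1$ on $K_j$. If $U_j(L_t)\ge2$, then (4) gives
$$
\mathbb E\,U_j(L_{t'})\le m_j^{1-p/N}\theta^{p-N}=1=G_j(L_t)-1.
$$
If $U_j(L_t)<2$, apply (5) to the violating point and (3) to the others. This gives
$$
\mathbb E\,U_j(L_{t'})\le G_j(L_t)-c_1m_j^{-p/N}.
$$
In both cases the term $j^{-\tau}G_j$ decreases in expectation by at least $\theta^p\eta_j$.

*Terms with $i>2^{Hk}$.* Since $0\le G_i\le2$, their total increase is at most $\eta_j/4$, by (6).

*The term $\min(\Psi,R)$.* Use the symmetry of $\xi$, the concavity of $\min(\cdot,R)$, then (8) and (2). The expected increase is at most
$$
\mathbb E\min\bigl(R,\,Ck^C|\theta\varepsilon_j\xi|^r\bigr)\le Ck^C(\theta\varepsilon_j)^p
=\frac{C}{c_1}\,c^p\,k^Cj^{\tau-sp}\cdot\theta^p\eta_j .
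$$
Since $\tau<sp$ and $j\ge2^{k-1}$, the factor $k^Cj^{\tau-sp}$ is bounded. We fix $c$ so small that the last expression is at most $\theta^p\eta_j/4$ for all $j$.

Adding these estimates and using $\theta\ge1$, we obtain $\mathbb EF(t')\le F(t)-\eta_j/2$. This proves the claim.

### Step 4. Conclusion

Take $t(n)$ with $F(t(n))\to\inf F$. For large $n$ we have $F(t(n))<R$. Hence $\Psi(t(n))<R$ and $\|L_{t(n)}\|\le2R$.

For each fixed $j$, the claim shows that $|L_{t(n)}z-y_{j,z}|>\varepsilon_j$ for all $z\in K_j$ once $n$ is large. Let $L$ be a weak\* cluster point of $(L_{t(n)})$ in $\mathcal L=(B^*)^N$. Then $\|L\|\le2R$, and $|Lz-y_{j,z}|\ge\varepsilon_j$ for all $j$ and all $z\in K_j$. ∎

## 5. Proof of Theorem 1(a) and (c)

We may assume that $X$ has at least two points.

**Lemma 4.** *Let $X\in\mathcal X_d$ and $\gamma>0$. There are $d_1\in(0,d)$, $M\ge1$, nonempty finite sets $K_j\subset B$ with $\#K_j\le Mj^{\gamma d_1}$, and norm-one functionals $\psi_j$ with $\psi_j\ge1$ on $K_j$, such that for every $L\in\mathcal L$,*
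$$
\liminf_{j\to\infty}\ j^\gamma\min_{z\in K_j}|Lz|>0\quad\Longrightarrow\quad L\in\mathrm{Emb}_\gamma(X).
$$

*Proof.* Fix $d_A(X-X)<d_0<d_1<d$. For $n\ge1$ put $r_n=2^{-n-1}\operatorname{diam}X$ and
$$
Z_n=\{z/r_n:z\in X-X,\ 2r_n\le\|z\|\le4r_n\}.
$$
By homogeneity there is $M\ge1$ such that, for $0<\varepsilon\le1$, every subset of every $Z_n$ contains an $\varepsilon$-net of itself with at most $M\varepsilon^{-d_0}$ points.

In particular, $Z_n$ is a union of at most $M$ *pieces* $Z_n\cap\overline B(w,1)$ with $w\in Z_n$. Since $\|w\|\ge2$, a norming functional of $w$ is at least $1$ on the corresponding piece.

List the pieces as $S_1,S_2,\dots$ so that every piece occurs infinitely often, and every piece of $Z_n$ occurs at some index $j\le2Mn$. To do this, list them in order of increasing $n$ at odd indices and use the remaining indices for repetitions. Let $\psi_j$ be the functional attached to $S_j$. Let $K_j\subset S_j$ be a $j^{-\gamma d_1/d_0}$-net with at most $Mj^{\gamma d_1}$ points.

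Suppose $L$ satisfies the hypothesis. Since $j^{-\gamma d_1/d_0}=o(j^{-\gamma})$, there is $c>0$ with $\inf_{w\in S_j}|Lw|\ge cj^{-\gamma}$ for all large $j$. Every piece recurs, so each of these infima is positive. After decreasing $c$, the bound therefore holds for all $j$.

Finally, every nonzero $z\in X-X$ has $z/r_n\in S_j$ for some $n$ and $j$ with $r_n\ge\|z\|/4$ and $j\le2Mn\le C(1+|\log\|z\||)$. Thus $\rho_\gamma(L,z)$ is bounded below. ∎

**Proof of (a).** Apply Lemma 4, and put $m_j=Mj^{\gamma d_1}$ and $s=\gamma(1-d_1/N)$. Since $\gamma\ge\gamma_{\rm ex}$ and $d_1<d$, we have $s>\max(\alpha,1/N)$. Also $j^{-s}m_j^{-1/N}=M^{-1/N}j^{-\gamma}$.

Given $f\in\mathcal L$ and $\delta>0$, apply Theorem 2 with $y_{j,z}=-f(z)/\delta$. We obtain $L$ with $\|L\|\le1$ and
$$
|(f+\delta L)z|\ge\delta cM^{-1/N}j^{-\gamma}\qquad(j\ge1,\ z\in K_j).
$$
By Lemma 4, $f+\delta L\in\mathrm{Emb}_\gamma(X)$. ∎

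**Proof of (c).** Apply Lemma 4. Since $\gamma(N-d_1)>\alpha N+1$, we can choose $s>\alpha$ with
$$
\gamma(N-d_1)>sN+1.\tag{9}
$$
Choose $q\in[2,\infty]$ such that $B$ has cotype $q$ and $1/q'<s$.

Let the vectors $t_j$ be independent and uniform on $[-j^{-s},j^{-s}]^N$. Let $E_k$ now be the span of the sets $K_j$ with $j\in I_k$, so that $\dim E_k\le2^{Ck}$. Put
$$
L_k=\mathrm{Ext}_{E_k}\Bigl(x\mapsto\sum_{j\in I_k}\psi_j(x)t_j\Bigr).
$$
By symmetry and (T2), applied to each coordinate,
$$
\mathbb E\|L_k\|\le a_k:=Ck\,2^{-k(s-1/q')}.
$$
Let $\Omega$ be the event that $\|L_k\|\le2k^2a_k$ for all $k$. By Markov's inequality, $\mathbb P(\Omega)\ge1-\pi^2/12>0$. The set $\Omega$ is closed in a compact product of cubes, and $L=\sum_kL_k$ converges uniformly on it. So the law $\mu$ of $L$ conditioned on $\Omega$ has compact support.

Fix $f\in\mathcal L$, $j$, and $z\in K_j$. On $\Omega$ we have $(f+L)z=y+\psi_j(z)t_j$, where $y$ depends only on the $t_i$ with $i\ne j$. Fubini's theorem gives
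$$
\mu\{L:|(f+L)z|\le j^{-\gamma}\}\le\mathbb P(\Omega)^{-1}j^{(s-\gamma)N}.
$$
By (9), the sum of these bounds over all $j$ and all $z\in K_j$ is finite. The Borel–Cantelli lemma and Lemma 4 show that $f+L\in\mathrm{Emb}_\gamma(X)$ for $\mu$-almost every $L$. ∎

## 6. Proof of Theorem 1(b) and (d)

### 6.1 A family of Cantor sets

Let $\gamma$ be below the relevant threshold. Choose $d_0\in(0,d)$ such that $\gamma$ is still below that threshold when $d$ is replaced by $d_0$. For an integer $b\ge2$ put
$$
\lambda=b^{-N/d_0},\qquad\kappa=b\lambda=\lambda^{(N-d_0)/N},\qquad\mathcal D=\{n\in\mathbb Z^N:|n|\le2b\}.
$$
Fix $b$ so large that
$$
\kappa\le\frac1{100N^2},\qquad\frac{N\log(8b+1)}{\log(1/\lambda)}<d.
$$
Call a linear map $A:\mathbb R^N\to B$ *admissible* if $|u|/(2N)\le\|Au\|\le3N|u|$ for all $u$. Given admissible maps $A_1,A_2,\dots$, define
$$
X=\Bigl\{\sum_{l\ge1}\lambda^lA_ln_l:\ n_l\in\mathcal D\Bigr\}.\tag{10}
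$$
This set is compact and contains $0$, so $X\subset X-X$.

**Lemma 5.** *We have $X\in\mathcal X_d$. Moreover, suppose $z=\sum_l\lambda^lA_ln_l$ with $n_l\in\mathbb Z^N$ and $|n_l|\le8b$, and the first nonzero digit has index $l_0$. Then*
$$
\lambda^{l_0}/(4N)\le\|z\|\le25Nb\,\lambda^{l_0}.
$$

*Proof.* The leading term has norm between $\lambda^{l_0}/(2N)$ and $24Nb\lambda^{l_0}$. The remaining terms have total norm at most
$$
\frac{24Nb\,\lambda^{l_0+1}}{1-\lambda}\le25N\kappa\lambda^{l_0}\le\frac{\lambda^{l_0}}{4N}.
$$
This proves the inequalities.

The set $X-X$ consists of the sums with integer digits $|n_l|\le4b$. By the inequalities, it is bi-Lipschitz equivalent to the space of sequences over $(8b+1)^N$ letters, with distance $\lambda^{l}$ between sequences that first differ at place $l$. That space has Assouad dimension $N\log(8b+1)/\log(1/\lambda)<d$. ∎

The next lemma chooses digits greedily, so as to steer the image of a point towards $0$.

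**Lemma 6.** *Let $T\in\mathcal L$, and let $P,V:\mathbb R^N\to B$ and $S:\mathbb R^N\to\mathbb R^N$ be linear, with $TP=TVS$ and $\|S\|\le\kappa^m/2$. If $|y|\le\kappa^m$, then there are $n_1,\dots,n_m\in\mathcal D$ and $y'\in\mathbb R^N$ with $|y'|\le\lambda^m$ such that*
$$
TVy+\sum_{l=1}^m\lambda^l\,T(P+\kappa^{m-l}V)n_l=TVy'.
$$

*Proof.* Put $S_l=\kappa^{l-m}S$. Then $\|S_l\|\le1/2$ and
$$
\lambda^lT(P+\kappa^{m-l}V)=\kappa^mb^{-l}\,TV(I+S_l).
$$
Let $y_0=y$, and suppose $|y_{l-1}|\le\kappa^mb^{1-l}$. The vector $u=-\kappa^{-m}b^l(I+S_l)^{-1}y_{l-1}$ satisfies $|u|\le2b$. Choose $n_l\in\mathcal D$ with $|n_l-u|\le1/2$, and set
$$
y_l=y_{l-1}+\kappa^mb^{-l}(I+S_l)n_l=\kappa^mb^{-l}(I+S_l)(n_l-u).
$$
Then $|y_l|\le\kappa^mb^{-l}$. Take $y'=y_m$, and note that $\kappa^mb^{-m}=\lambda^m$. ∎

We also need directions on which a given operator is small. Given $J\ge1$, take $n=2NJ$ vectors $x_i$ from (T1). Testing each coordinate of $T\in\mathcal L$ on sums $\sum_i\pm x_i$ gives
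$$
\sum_i|Tx_i|\le2Nn^{1-\alpha}\|T\|.
$$
Split the vectors into $2J$ groups of $N$, and use the groups as the columns of maps $P_j,Q_j:\mathbb R^N\to B$, $j\le J$. Then
$$
|u|\le\|P_ju\|\le2N|u|,\qquad |u|\le\|Q_ju\|\le2N|u|.\tag{11}
$$
By Markov's inequality, for every $T\in\mathcal L$,
$$
\|TP_j\|+\|TQ_j\|\le C(N)J^{-\alpha}\|T\|\quad\text{for at least }J/2\text{ indices }j.\tag{12}
$$

### 6.2 Proof of (b)

Put $\beta=\max(\alpha,1/N)$, so that $\gamma(N-d_0)<\beta N$. Let $J_m=\lceil m\kappa^{-m/\beta}\rceil$. For each $m\ge1$ choose maps $P_{m,j}$, $j\le J_m$, that satisfy the bounds in (11) and
$$
\min_j\|TP_{m,j}\|\le CJ_m^{-\beta}\|T\|\qquad(T\in\mathcal L).\tag{13}
$$
If $N\ge2$, then $\beta=\alpha$, and (12) provides such maps. If $N=1$, then $\beta=1$. In that case take $P_{m,j}u=ux_j$, where the $x_j$ form a $C/J_m$-net in the unit circle of a fixed two-dimensional subspace. Every functional vanishes somewhere on that circle, so (13) holds.

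Let $Y$ be the closed span of the ranges of all the $P_{m,j}$. It is separable. Choose a sequence $(V_m)$ that is dense in the ball of radius $1/2$ in $\mathcal L(\mathbb R^N,Y)$, with every term repeated infinitely often.

Let $(A_l)$ be the concatenation, in order of increasing $m$ and then $j\le J_m$, of the words
$$
\bigl(P_{m,j},\ P_{m,j}+\kappa^{m-1}V_m,\ P_{m,j}+\kappa^{m-2}V_m,\ \dots,\ P_{m,j}+V_m\bigr).
$$
All these maps are admissible. The word indexed by $(m,j)$ has length $m+1$, and starts at a position $l_0$ with $m\le l_0\le Cm^2J_m$. Define $X$ by (10).

Fix $T\in\mathcal L$; constants may now depend on $T$. Since $\dim T(Y)\le N$, the maps $V:\mathbb R^N\to Y$ with $TV(\mathbb R^N)=T(Y)$ form a nonempty open set, invariant under nonzero scalings. So one such $V$ equals $V_m$ for infinitely many $m$. Let $\Gamma:T(Y)\to\mathbb R^N$ be a linear right inverse of $TV$.

Take a large $m$ with $V_m=V$, and let $P=P_{m,j}$ attain the minimum in (13). The map $S=\Gamma TP$ satisfies
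$$
TP=TVS,\qquad\|S\|\le Cm^{-\beta}\kappa^m\le\kappa^m/2.
$$
Apply Lemma 6 with $y=Se_1$, and put
$$
z=\lambda^{l_0}\Bigl(Pe_1+\sum_{l=1}^m\lambda^l(P+\kappa^{m-l}V)n_l\Bigr)\in X.
$$
Then $|Tz|\le C\lambda^{l_0+m}$, while $\|z\|$ is comparable to $\lambda^{l_0}$ by Lemma 5. Therefore
$$
\rho_\gamma(T,z)\le C\lambda^m(m^2J_m)^\gamma\le Cm^{3\gamma}\,\lambda^{m[\beta N-\gamma(N-d_0)]/(\beta N)}.
$$
This tends to $0$ along our infinite sequence of $m$. Hence $T\notin\mathrm{Emb}_\gamma(X)$. ∎

### 6.3 Proof of (d)

Now $\gamma(N-d_0)<\alpha N+1$.

**The set.** Fix $V:\mathbb R^N\to B$ with $|u|/(2N)\le\|Vu\|\le|u|/2$. For its columns one can take an Auerbach basis of an $N$-dimensional subspace, divided by $2N$. Let $Y$ be a closed complement of the range of $V$. Put
$$
J_m=\lceil m^{N+1}\kappa^{-m/\alpha}\rceil,\qquad m'=\lfloor m/(\alpha N)\rfloor .
$$
For each $m\ge1$, construct $P_{m,j},Q_{m,j}$, $j\le J_m$, as in (11)–(12), using vectors $x_i$ in $Y$. Let $(A_l)$ be the concatenation, in the same order as before, of the words
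$$
\bigl(Q_{m,j},\ P_{m,j}+\kappa^{m-1}V,\ \dots,\ P_{m,j}+V,\ \underbrace{V,\dots,V}_{m'}\bigr).
$$
Again all the maps are admissible, and the word $(m,j)$ starts at a position $l_0$ with $m\le l_0\le Cm^2J_m$. Define $X$ by (10).

**The measure.** Let $\zeta_0$ be uniform on $[0,1]$ and let $\zeta_{m,j}$ be uniform on $[-m\lambda^m,m\lambda^m]^N$, all independent. Fix $\Pi\in\mathcal L$ with $\Pi V=I$, and put $f_0=\zeta_0\Pi$.

For $m\ge1$, let $H_m$ be the direct sum of the range of $V$ and the span of the $2NJ_m$ vectors $x_i$ used at stage $m$. Consider the linear map on $H_m$ that sends each $Q_{m,j}e_1$ to $\zeta_{m,j}$, and vanishes on the other $x_i$ and on the range of $V$. Let $f_m$ be its image under $\mathrm{Ext}_{H_m}$.

The projection onto $Y$ along the range of $V$ is bounded, and $\|a\|_1\le(2NJ_m)^\alpha\|a\|_{q_B}$ for $a\in\mathbb R^{2NJ_m}$. Hence
$$
\|f_m\|\le Cm\lambda^mJ_m^\alpha\le Cm^{N+2}b^{-m}.
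$$
So $f=\sum_{m\ge0}f_m$ is a continuous function on a compact product of cubes, and its law has compact support.

Fix $L\in\mathcal L$. It remains to show that $T=L+f$ lies outside $\mathrm{Emb}_\gamma(X)$ almost surely.

**One stage.** The matrix $W=TV=LV+\zeta_0I$ is almost surely invertible. Fix such a value of $\zeta_0$; constants may now depend on $L$ and $\zeta_0$. Take $m$ large, and condition on all the variables $\zeta_{i,j}$ with $i\ne m$. Then $T_0=T-f_m$ is fixed, $\|T_0\|\le C$, and $T_0V=W$.

By (12), for at least $J_m/2$ indices $j$, both
$$
S=W^{-1}T_0P_{m,j}\qquad\text{and}\qquad y=W^{-1}T_0Q_{m,j}e_1
$$
have norm at most $CJ_m^{-\alpha}\le\kappa^m/2$. For each such $j$, Lemma 6 applied to $T_0$ gives a vector
$$
w_j=Q_{m,j}e_1+\sum_{l=1}^m\lambda^l(P_{m,j}+\kappa^{m-l}V)n_l
$$
with $T_0w_j=Wy_j'$ and $|y_j'|\le\lambda^m$. These choices depend only on $T_0$. By construction, $f_mw_j=\zeta_{m,j}$.

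Put $\varepsilon=\lambda^{m+m'}$ and
$$
\Sigma=\Bigl\{\sum_{l=m+1}^{m+m'}\lambda^ln_l:\ n_l\in\mathcal D\Bigr\}\subset\mathbb R^N.
$$
Since $b\lambda\le1/100$, the set $\Sigma$ has at least $b^{Nm'}$ points. They are at mutual distances at least $\varepsilon/2$ and have norm at most $\lambda^m$. For $u\in\Sigma$, the point $z=\lambda^{l_0}(w_j+Vu)$ belongs to $X$, and
$$
Tz=\lambda^{l_0}\,W\bigl(y_j'+u+W^{-1}\zeta_{m,j}\bigr).
$$

Say that $j$ *succeeds* if $|y_j'+u+W^{-1}\zeta_{m,j}|<\varepsilon/4$ for some $u\in\Sigma$. The values of $\zeta_{m,j}$ that give success form a set of volume at least $|\det W|\,b^{Nm'}(\varepsilon/2)^N$. This set lies in $\{|\zeta|\le3\|W\|\lambda^m\}$, and so inside the support of $\zeta_{m,j}$ when $m$ is large. Thus $j$ succeeds with probability at least
$$
c\,m^{-N}\kappa^{Nm'}\ge c\,m^{-N}\kappa^{m/\alpha}\ge c\,m/J_m .
$$
Under our conditioning these events are independent. The probability that no index succeeds is therefore at most $e^{-cm/2}$.

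**Conclusion.** If some index succeeds, then by Lemma 5 the corresponding point $z\in X$ satisfies $0<\|z\|\le C\lambda^m$ and
$$
\rho_\gamma(T,z)\le C\lambda^{m+m'}(m^2J_m)^\gamma\le Cm^{(N+3)\gamma}\,\lambda^{m[\alpha N+1-\gamma(N-d_0)]/(\alpha N)}.
$$
The failure bound $e^{-cm/2}$ is uniform in the variables $\zeta_{i,j}$, $i\ne m$, and is summable in $m$. By Borel–Cantelli, almost surely such a point $z$ exists for every large $m$. The right-hand side tends to $0$, so $T\notin\mathrm{Emb}_\gamma(X)$ almost surely. Hence $\mathrm{Emb}_\gamma(X)$ is shy. ∎
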